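\documentclass{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\def\fC{\mathbb{C}}
\def\fR{\mathbb{R}}
\def\cH{\mathcal{H}}
\def\cT{\mathcal{T}}
\def\cS{\mathcal{S}}

\begin{document}

\title[Existence and non-existence of a Lorenz fixed point]{Existence and
non-existence of a Lorenz renormalization fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Gaidashev and Winckler asserts that Lorenz renormalization of
type $(\{0,1\},\{1,0,0\})$ has an analytic fixed point of every critical order
$\rho>1$. We show that the statement is false in this generality: there is no
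such fixed point if $\rho\ge300$. For $1<\rho\le2$ we give a short proof of
existence. Neither argument uses a computer.
\end{abstract}
\maketitle

\section{Introduction}

The geometric models \cite{GuW} of the flow discovered by Lorenz \cite{Lor}
have a return map which contracts the leaves of an invariant foliation.
Collapsing the leaves produces an interval map with two increasing branches.
The branches are separated by a discontinuity, near which they behave like a
power whose exponent is a ratio of eigenvalues at the saddle of the flow.

\begin{definition}
Let $\rho>1$ and $r>0$. A \emph{$C^\omega$-Lorenz map} of order $\rho$ is a
pair of increasing maps $f:[-1,0]\to[-1,r]$ and $g:[0,r]\to[-1,r]$ of the form
$$f(x)=l(|x|^\rho),\qquad g(x)=t(x^\rho),$$
where $l$ and $t$ are real analytic diffeomorphisms of $[0,1]$ and
$[0,r^\rho]$ onto their images.
\end{definition}

Such a map is a \emph{fixed point of the renormalization of type}
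$(\{0,1\},\{1,0,0\})$ if $\lambda=-f(f(-1))$ lies in $(0,1)$, the first return
map to $[-\lambda,\lambda r]$ is $(g\circ f,\,f\circ f\circ g)$, and
\begin{equation}\label{fp}
\lambda f(x)=g(f(\lambda x))\ \text{ on }[-1,0],\qquad
\lambda g(x)=f(f(g(\lambda x)))\ \text{ on }[0,r].
\end{equation}

Renormalization of Lorenz maps goes back to Collet, Coullet and Tresser
\cite{CCT}, and its combinatorics were described by Martens and de Melo
\cite{MM}. Winckler \cite{Win} found a fixed point of the above type for
$\rho=2$ by a computer assisted proof. Fixed points of other types, under
conditions on the return times, were constructed in \cite{MW1,Gai,MW2}. For
unimodal maps, fixed points exist for every order $\rho>1$, by the work of
Epstein \cite{Eps1,Eps2} and Martens \cite{Mar}.

The Main Theorem of Gaidashev and Winckler \cite{GW} states that a
$C^\omega$ fixed point of type $(\{0,1\},\{1,0,0\})$ also exists for every
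$\rho>1$. Our aim was to give a simpler proof of that theorem. No proof at full
strength is possible, because the theorem fails for large $\rho$. We prove the
following instead.

\begin{mainthm}
Consider the renormalization of type $(\{0,1\},\{1,0,0\})$ on
$C^\omega$-Lorenz maps of order $\rho$.
\begin{itemize}
\item[1)] If $1<\rho\le2$, it has a fixed point.
\item[2)] If $\rho\ge300$, it has no fixed point.
\end{itemize}
\end{mainthm}

We have not optimized the constants, and we do not decide the range
$2<\rho<300$. Remark \ref{gap} points out a gap in the argument of \cite{GW}.
No result of that paper is used here.

For Part 1) we follow Epstein in applying the Schauder--Tychonoff theorem to
inverse branches which are Herglotz functions. The equations for these
branches and their normalization are those of \cite{GW}. The simplification is
that the two real parameters are found together with the functions, in a single
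application of the fixed point theorem. As in the Poincar\'e--Miranda theorem,
it is then enough to check a sign on each side of a rectangle. We need no
invariant bounds on the nonlinearity, no convergence of iterates and no
continuation in $r$.

Part 2) rests on the identity $g'(r)=(f\circ f)'(-1)$, which every fixed point
with $f(0)=r$ and $g(0)=-1$ satisfies. For small $\rho$ the two sides can be
balanced by moving $r$. When $\lambda$ is close to $1$, estimates of Koebe type
that do not involve $r$ show that they cannot be. One ingredient, equation
\eqref{mult} below, is the analogue of a well-known identity for the Feigenbaum
function, familiar from the study of its limit of infinite order \cite{EW,LS}.

\section{Equations for the inverse branches}\label{inverse}

By a \emph{solution} we mean a $C^\omega$-Lorenz map which satisfies \eqref{fp}
for some $\lambda\in(0,1)$, with the signs prescribed by the type:
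$f>0$ on $[-\lambda,0]$, and $g<0$, $f\circ g<0$ on $[0,\lambda r]$. Every
fixed point is a solution.

For a solution put $c=g(0)<0$ and $d=f(0)>0$. Then $g(d)=\lambda d$ and
$f(f(c))=\lambda c>c$, whence $f(c)>c$. So $[c,d]$ is invariant. After
restricting to this interval and rescaling, we may and always will assume that
$f(0)=r$ and $g(0)=-1$. Then $\lambda=-f(f(-1))$, and $y=-f(-1)$ satisfies
$\lambda<y<1$.

The inverse branches $F=f^{-1}:[-y,r]\to[-1,0]$ and
$G=g^{-1}:[-1,\lambda r]\to[0,r]$ satisfy
\begin{equation}\label{values}
F(-y)=-1,\quad F(-\lambda)=-y,\quad F(r)=0,\quad G(-1)=0,\quad G(\lambda r)=r,
\end{equation}
and \eqref{fp} reads
\begin{equation}\label{FG}
\lambda F=F\circ\Psi,\quad \lambda G=G\circ\Phi,\qquad
\Psi(w)=G(\lambda w),\quad \Phi(w)=F(F(\lambda w)).
\end{equation}
Put $\tau=\lambda^\rho$. The functions $U=-|F|^\rho$ and $V=G^\rho$ are
analytic with positive derivative on the closed intervals $[-y,r]$ and
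$[-1,\lambda r]$, and \eqref{FG} is equivalent to
\begin{equation}\label{UV}
U\circ\Psi=\tau U,\qquad V\circ\Phi=\tau V.
\end{equation}
Conversely, let $0<\lambda<y<1$, and let $F$, $G$ be increasing maps satisfying
\eqref{values} and \eqref{FG}, with $U$, $V$ as just described. Their inverses
obey $f(\lambda x)=G(\lambda f(x))$ and $g(\lambda x)=F(F(\lambda g(x)))$, and
so form a solution.

We measure derivatives on the logarithmic scale, writing
$$E_h(w)=\left|\frac{w\,h'(w)}{h(w)}\right| .$$
This quantity obeys the chain rule and equals $1$ for linear maps. By
\eqref{values} alone, $\Psi$ fixes $r$ and $\Phi$ fixes $-1$, with multipliers
\begin{equation}\label{PQ}
P=\Psi'(r)=E_G(\lambda r),\qquad Q=\Phi'(-1)=E_F(-\lambda)\,E_F(-y).
\end{equation}
For a solution, differentiating \eqref{UV} at these points gives $P=Q=\tau$.

\begin{lemma}\label{order}
Every solution satisfies
$$\lambda r<f(-\lambda)=G(-\lambda y),\qquad
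g(\lambda r)<-y<F(0)<F(\lambda^2r)=f(g(\lambda r))<-\lambda .$$
Hence the five intervals $[-\lambda,0]$, $f([-\lambda,0])$, $[0,\lambda r]$,
$g([0,\lambda r])$, $f(g([0,\lambda r]))$ have disjoint interiors, and the
solution is a renormalization fixed point.
\end{lemma}

\begin{proof}
The equalities come from \eqref{fp}. Since $f(g(\lambda r))<0<f(-\lambda)$,
$$g(\lambda r)<F(0)<-\lambda<-\lambda y=g(f(-\lambda)).$$
Thus $\lambda r<f(-\lambda)$. Applying $F$ to
$-\lambda<0<\lambda^2r<f(-\lambda)$ gives
$-y<F(0)<F(\lambda^2r)<-\lambda$. Applying $F$ to the last of these
inequalities gives $g(\lambda r)<-y$.
\end{proof}

\section{Preliminaries}

\subsection{Schwarz and Koebe bounds}

The Schwarzian derivative $Sh=h'''/h'-\frac32(h''/h')^2$ satisfies
$S(h_1\circ h_2)=(Sh_1\circ h_2)(h_2')^2+Sh_2$ and vanishes for M\"obius maps.
All our estimates come from the following standard lemma
(cf.~\cite[Ch.~IV]{dMvS}).

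\begin{lemma}\label{koebe}
Let $h$ be analytic on $(A,B)$ with $h'>0$ and $Sh\ge0$, and let $x\in(A,B)$.

\noindent {\rm a)} If $h$ takes its values in a possibly unbounded interval
$(A',B')$, then
$$h'(x)\left(\frac1{h(x)-A'}+\frac1{B'-h(x)}\right)\le\frac1{x-A}+\frac1{B-x}.$$

\noindent {\rm b)} If $C\in\{A,B\}$ and $c$ lies strictly between $x$ and $C$,
then
$$\frac{h'(x)}{|h(c)-h(x)|}\ge\frac1{|c-x|}-\frac1{|C-x|}.$$

\noindent {\rm c)} If $B=+\infty$, then $h$ is concave.
\end{lemma}

\begin{proof}
The function $\eta=(h')^{-1/2}$ is concave, since
$\eta''=-\frac12\eta\,Sh$. A positive concave function on $(A,\infty)$ is
nondecreasing, which gives c). Bounding $\eta$ from below by its chord and
integrating $h'=\eta^{-2}$, we get $(h(z)-h(x))^2\le h'(x)h'(z)(z-x)^2$. This
says that
$$D(z)=\frac{h'(x)}{h(z)-h(x)}-\frac1{z-x},$$
extended continuously by $D(x)=-h''(x)/(2h'(x))$, is nonincreasing on $(A,B)$.
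For a), let $z_1\to A$ and $z_2\to B$ in $D(z_2)\le D(z_1)$. For b) with $C=B$,
let $z\to B$ in $D(c)\ge D(z)\ge-1/(z-x)$. The case $C=A$ is symmetric.
\end{proof}

\subsection{Herglotz functions}

For an open interval $J$, let $\cH(J)$ be the set of nonconstant holomorphic
functions on $(\fC\setminus\fR)\cup J$ which are real on $J$ and map the upper
half plane into itself. Examples are $z^{1/\rho}$ on $(0,\infty)$ and
increasing real M\"obius maps with no pole in $J$. If $h_2\in\cH(J)$,
$h_1\in\cH(J')$ and $h_2(J)\subset J'$, then $h_1\circ h_2\in\cH(J)$.

We use two classical consequences of the integral representation of these
functions (see \cite{Don}). First, every $h\in\cH(J)$ has $h'>0$ and $Sh\ge0$
on $J$. Second, the set
$$\Omega=\{h\in\cH((-1,1)):\ h(0)=0,\ h'(0)=1\}$$
is convex, and compact for locally uniform convergence. Indeed, it consists of
the functions $\int z(1-sz)^{-1}d\nu(s)$ with $\nu$ a probability measure on
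$[-1,1]$.

\section{Statement of results}

The two parts of the Main Theorem follow from two more precise statements.

\begin{thmA}
For every $\rho\in(1,2]$ there is a solution with $\lambda\le1/2$.
\end{thmA}

\begin{thmB}
For every $\rho>1$, the scaling parameter of any solution satisfies
$$\text{\rm i)}\quad \rho^2\lambda^{\rho-3}(1-\lambda^2)(1-\lambda^4)\ge1,
\qquad\qquad\text{\rm ii)}\quad\lambda<0.98 .$$
\end{thmB}

Theorem A is proved in Section \ref{existence}. Theorem B is proved,
independently of it, in Sections \ref{apriori} and \ref{scaling}.

\begin{proof}[Proof of the Main Theorem]
Part 1) follows from Theorem A and Lemma \ref{order}. Suppose that there is a
solution with $\rho\ge300$, and put $\kappa=\rho\log(1/\lambda)$. By ii),
$\kappa>0.02\rho\ge6$. Since $1-\lambda^j\le j\kappa/\rho$ and
$\lambda^{\rho-3}\le e^{-0.99\kappa}$, inequality i) gives
$1\le8\kappa^2e^{-0.99\kappa}$. The right side decreases for $\kappa\ge6$, and
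at $\kappa=6$ it equals $288\,e^{-5.94}<0.8$. This is a contradiction.
\end{proof}

\section{Existence of a renormalization fixed point}\label{existence}

In this section we prove Theorem A. Fix $\rho\in(1,2]$, put $a=1/14$, and
define $\epsilon$ by $\epsilon^{(\rho-1)/2}=10^{-5}$. We construct an operator
$\cT$ on the compact convex set
$$\cS=\Omega\times\Omega\times[\epsilon,1/4]\times[\epsilon,1].$$

\medskip
\noindent\textit{Step 1). The operator.}
Given $(u,v,\alpha,\beta)\in\cS$, define $\lambda,r>0$ by
$$\alpha=\lambda r,\qquad\beta=\lambda/r .$$
Then $\tau=\lambda^\rho<\lambda=\sqrt{\alpha\beta}\le1/2$. Let $M_U$ and $M_V$
be the increasing M\"obius maps of
$$J_U=\bigl(-1/\lambda,\ (1+a)r\bigr),\qquad J_V=\bigl(-1-a,\ r/\lambda\bigr)$$
onto $(-1,1)$ with $M_U(r)=M_V(-1)=0$. Put $U=u\circ M_U$ and $V=v\circ M_V$.

Since $x^\rho|U(-x)|$ is strictly increasing on $[\lambda,1]$, there is a
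unique $y\in(\lambda,1)$ with $y^\rho U(-y)=U(-\lambda)$. The functions
$$F=-\left(\frac{U}{U(-y)}\right)^{1/\rho}\in\cH((-1/\lambda,r)),\qquad
G=r\left(\frac{V}{V(\lambda r)}\right)^{1/\rho}\in\cH((-1,r/\lambda))$$
satisfy \eqref{values}, and $U$, $V$ are positive multiples of $-|F|^\rho$,
$G^\rho$. Define $\Psi$, $\Phi$, $P$, $Q$ as in \eqref{FG} and \eqref{PQ}. Then
$\Psi\in\cH((-1/\lambda,r/\lambda^2))$ is positive and
$\Phi\in\cH((-y/\lambda,r/\lambda))$ is negative on these intervals.

Lemma \ref{koebe} a) for $U:(-1/\lambda,r)\to(-\infty,0)$ gives
$$\frac{U'(-x)}{|U(-x)|}\le\frac1{r+x}+\frac\lambda{1-\lambda x}.$$
Integrating over $[\lambda,y]$, we obtain
\begin{equation}\label{y}
y\ge y^\rho\ge\frac{r+\lambda}{r+y}\cdot\frac{1-\lambda y}{1-\lambda^2}
\ge\frac23\cdot\frac{r+\lambda}{r+y}.
\end{equation}
The last fraction is at least $\lambda/y$. So
$y^2\ge2\lambda/3\ge4\lambda^2/3$, and $y/\lambda>8/7=1+2a$.

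To make the domains invariant, we damp $\Psi$ and $\Phi$ when their multipliers
exceed $\tau$:
$$\psi=r+\min(1,\tau/P)(\Psi-r),\qquad\phi=-1+\min(1,\tau/Q)(\Phi+1).$$
Then $\psi>0$, $\phi<0$, and $\psi'(r),\phi'(-1)\le1/2$. Lemma \ref{koebe} b)
with $x=r$, $c=(1+a)r$, $C=(1+2a)r$ gives $\psi(c)-r\le2ar\,\psi'(r)\le ar$.
Hence $\psi(J_U)\subset J_U$. The choice $x=-1$, $c=-1-a$, $C=-1-2a$ gives
$\phi(J_V)\subset J_V$ in the same way. Therefore
$$\tilde u=\frac{U\circ\psi\circ M_U^{-1}}{\psi'(r)},\qquad
\tilde v=\frac{V\circ\phi\circ M_V^{-1}}{\phi'(-1)}$$
belong to $\Omega$. Let $\tilde\alpha$ be the point of $[\epsilon,1/4]$ nearest
to $\alpha+Q-\tau$, and $\tilde\beta$ the point of $[\epsilon,1]$ nearest to
$\beta+P-\tau$. Set
$\cT(u,v,\alpha,\beta)=(\tilde u,\tilde v,\tilde\alpha,\tilde\beta)$.

The numbers $y$, $P$, $Q$, and the values of $\tilde u$, $\tilde v$ at each
point of $(-1,1)$, depend continuously on $(u,v,\alpha,\beta)$. In the compact
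set $\Omega$, pointwise convergence on $(-1,1)$ implies convergence. So
$\cT:\cS\to\cS$ is continuous, and by the Schauder--Tychonoff theorem it has a
fixed point. From now on we work at this point. There
\begin{equation}\label{damped}
U\circ\psi=\min(P,\tau)\,U\ \text{ on }J_U,\qquad
V\circ\phi=\min(Q,\tau)\,V\ \text{ on }J_V,
\end{equation}
and
\begin{align}
\label{low} P<\tau&\implies\beta=\epsilon,& Q<\tau&\implies\alpha=\epsilon,\\
\label{high} P>\tau&\implies\beta=1,& Q>\tau&\implies\alpha=1/4 .
\end{align}

\medskip
\noindent\textit{Step 2). $P\ge\tau$ and $Q\ge\tau$.}
Apply Lemma \ref{koebe} b) to $V$ with $c=-1$, $C=-1-a$, and to $U$ with $c=r$,
$C=(1+a)r$. Since $a/(\rho(1+a))\ge1/30$, we get
$$P\ge\frac{\alpha}{30(1+\alpha)^2},\qquad
E_F(-x)\ge\frac{rx}{30(r+x)^2}\quad(0<x<1).$$
If $\alpha$ or $\beta$ equals $\epsilon$, then $\lambda\le\sqrt\epsilon$, so
that $\tau\le10^{-5}\lambda$.

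If $\beta=\epsilon$, then $\alpha\ge\lambda$ and $P\ge\lambda/47>\tau$. If
$\alpha=\epsilon$, then $\alpha\le\beta\le1$, that is, $\lambda\le r\le1$. In
this case \eqref{y} gives $y\ge r/3$, so $(r+y)^2\le2\cdot4y$ and
$$Q\ge\frac\lambda{120\,r}\cdot\frac r{240}>\tau .$$
By \eqref{low}, neither $P<\tau$ nor $Q<\tau$ is possible.

\medskip
\noindent\textit{Step 3). $P=Q=\tau$.}
Both factors in \eqref{damped} now equal $\tau$. The map $\psi$ sends
$(-1/\lambda,r)$ into $(0,r)$, and $\phi$ sends $(-1,r/\lambda)$ into $(-1,0)$.
Consequently
$$U:(-1/\lambda,r)\to(U(0)/\tau,\,0),\qquad V:(-1,r/\lambda)\to(0,\,V(0)/\tau).$$
Apply Lemma \ref{koebe} a) to these maps, using $V(\alpha)>V(0)$, and
$|U(-x)|>|U(0)|$ for $0<x<1$. With $\theta=(1-\tau)/\rho$, the result is
\begin{align*}
P&\le\theta\left(\frac\alpha{1+\alpha}+\frac{\lambda^2}{1-\lambda^2}\right)
=\frac{\theta\,\alpha(1+\beta)}{(1+\alpha)(1-\lambda^2)},\\
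E_F(-x)&\le\theta\left(\frac x{r+x}+\frac{\lambda x}{1-\lambda x}\right)
=\frac{\theta\,x(1+\alpha)}{(r+x)(1-\lambda x)} .
\end{align*}
The second bound increases with $x$, and $y<1$, so
$$Q\le\frac{\theta^2\beta(1+\alpha)^2}{(1+\beta)(1+r)(1-\lambda^2)(1-\lambda)}.$$
Since $\sinh(s)/s$ is increasing for $s>0$ and $\rho\le2$,
$$\theta\le\sqrt\tau\,\frac{1-\lambda^2}{2\lambda}
\le\tau\,\frac{1-\lambda^2}{2\lambda^2}.$$
Use the second of these bounds for $P$ and the first for $Q$. As
$\lambda^2=\alpha\beta$ and $\beta r=\lambda$,
$$\frac P\tau\le\frac{1+\beta}{2\beta(1+\alpha)},\qquad
\frac Q\tau\le\frac{(1+\alpha)^2}{4\alpha}\cdot\frac{1+\lambda}{1+\lambda+\beta+r}.$$
If $\beta=1$, then $P<\tau$. If $\alpha=1/4$, then $\beta+r=1/(4r^2)+r\ge1$,
and $Q/\tau\le\frac{25}{16}\cdot\frac35<1$. By \eqref{high} and Step 2),
$P=Q=\tau$.

Thus $\psi=\Psi$ and $\phi=\Phi$, and \eqref{damped} becomes \eqref{UV}. Also,
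$U$ and $V$ are analytic with positive derivative on $J_U\supset[-y,r]$ and
$J_V\supset[-1,\lambda r]$. By Section \ref{inverse}, the inverses of $F$ and
$G$ form a solution. \qed

\section{Bounds on the inverse branches}\label{apriori}

In the rest of the paper $\rho>1$ is arbitrary, $(f,g)$ is any solution, and
the notation is that of Section \ref{inverse}. We do not assume that $F$ and
$G$ are Herglotz functions, so we first show that Lemma \ref{koebe} applies.

\begin{lemma}
$SF\ge0$ on $(-y,r)$ and $SG\ge0$ on $(-1,\lambda r)$.
\end{lemma}

\begin{proof}
Let $L$ equal $f$ on $[-1,0)$ and $g$ on $(0,r]$. We must show that $SL\le0$.
The function $SL$ is analytic on both intervals, and near $0$ it equals
$(1-\rho^2)/(2x^2)+O(1)$. So it has finitely many zeros, and
$\sigma=\sqrt{\max(SL,0)}$ is continuous and vanishes near $0$.

For $x\in[-\lambda,\lambda r]\setminus\{0\}$ we have
$\lambda L(x/\lambda)=L^n(x)$, with $n=2$ for $x<0$ and $n=3$ for $x>0$. Hence
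\begin{equation}\label{chain}
\lambda^{-2}SL(x/\lambda)=\sum_{i=0}^{n-1}SL(L^i(x))\,(L^i)'(x)^2,
\end{equation}
and, the square root being subadditive,
\begin{equation}\label{sub}
\lambda^{-1}\sigma(x/\lambda)\le\sum_{i=0}^{n-1}\sigma(L^i(x))\,(L^i)'(x).
\end{equation}
Integrate over $[-\lambda,\lambda r]$. The left side gives $\int_{-1}^r\sigma$.
The right side gives the integral of $\sigma$ over the five intervals of Lemma
\ref{order}, which is no larger. So \eqref{sub} is an equality for all $x$.

Where $\sigma(x/\lambda)>0$, equality forces all terms but one of the sum in
\eqref{chain} to vanish. Then some $L^i(x)$, $i<n$, is a zero of $SL$, which
happens for only finitely many $x$. The relatively open set $\{\sigma>0\}$ is
therefore finite, hence empty.
\end{proof}

The formulas $F=\lambda^{-1}F\circ\Psi$ and $G=\lambda^{-1}G\circ\Phi$, with
the original $F$ and $G$ on the right, extend the branches to analytic maps
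$$F:(-1/\lambda,r)\to(-1/\lambda,0),\qquad G:(-1,r/\lambda)\to(0,r/\lambda)$$
with positive derivative and nonnegative Schwarzian. With these extensions,
$\Psi$ maps $(0,r/\lambda^2)$ into itself and $\Phi$ maps $(-1/\lambda,0)$ into
itself. Lemma \ref{koebe} applies to all their iterates.

\begin{lemma}\label{bounds}
The function $z\mapsto|U(1/z)|$ is concave on $(1/r,\infty)$. Moreover, with
$K=G\circ F$,
\begin{align}
\label{bF} \rho E_F(\lambda^2r)&\ge\frac{\lambda^2}{1-\lambda^4},\\
\label{bK} \rho E_K(-sy)&\ge\frac{\lambda}{(1+\lambda)(1-s)}
&&(\lambda<s<1),\\
\label{bG} \rho E_G(-s)&\le\frac1{1-s}\left(1-\frac{V(-s)}{V(0)}\right)
&&(0<s<1).
\end{align}
\end{lemma}

\begin{proof}
For $w\in(0,r)$ the points $\Psi^n(w)$ stay in $(0,r)$, and
$U(\Psi^n(w))=\tau^nU(w)$. So $\Psi^n(w)\to r$, and
$$U(w)=U'(r)\lim_{n\to\infty}\frac{\Psi^n(w)-r}{\tau^n},\qquad
U'(w)=U'(r)\lim_{n\to\infty}\frac{(\Psi^n)'(w)}{\tau^n}.$$
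In the same way, on $(-1,0]$ the functions $V'(-1)\,\tau^{-n}(\Phi^n+1)$ and
their derivatives converge pointwise to $V$ and $V'$. We apply Lemma
\ref{koebe} to the iterates and let $n\to\infty$.

Part c) for $z\mapsto r-\Psi^n(1/z)$ gives the concavity. Part b) for $\Psi^n$,
with $x=\lambda^2r$, $c=r$, $C=r/\lambda^2$, gives
$$\rho E_F(\lambda^2r)\ge\frac{\lambda^2}{1-\lambda^2}
-\frac{\lambda^4}{1-\lambda^4}=\frac{\lambda^2}{1-\lambda^4}.$$
Part b) for $\Phi^n\circ F$ on $(-y/\lambda,0)$, with $x=-sy$, $c=-y$,
$C=-y/\lambda$, gives
$$\rho E_K(-sy)\ge\frac s{1-s}-\frac{\lambda s}{1-\lambda s}
=\frac{s(1-\lambda)}{(1-s)(1-\lambda s)},$$
which implies \eqref{bK} for $s>\lambda$. Finally, Part a) for
$\Phi^n:(-1,0)\to(-1,\Phi^n(0))$ at $x=-s$ gives
$$V'(-s)\left(\frac1{V(-s)}+\frac1{V(0)-V(-s)}\right)\le\frac1{s(1-s)},$$
which is \eqref{bG}.
\end{proof}

\section{Bounds on the scaling parameter}\label{scaling}

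In this section we prove Theorem B. Part i) comes from $P=\tau$, and Part ii)
from comparing it with $Q=\tau$.

\begin{proof}[Proof of Part i)]
By \eqref{FG}, $\lambda G(w)=K(F(\lambda w))$. By Lemma \ref{order},
$F(\lambda^2r)=-sy$ with $\lambda<s<1$. So \eqref{bK} and \eqref{bF} give
\begin{equation}\label{tau}
\tau=E_G(\lambda r)=E_K(F(\lambda^2r))\,E_F(\lambda^2r)
\ge\frac{\lambda^3}{\rho^2(1-\lambda^2)(1-\lambda^4)},
\end{equation}
as required.
\end{proof}

\begin{proof}[Proof of Part ii)]
We derive two inequalities for a pair of positive numbers $m$ and $X$, and show
that they are incompatible when $\lambda\ge0.98$.

\medskip
\noindent\textit{Step 1). The numbers $m$ and $X$.}
Put
$$k=(1+\lambda^{-1}+\lambda^{-2}+\lambda^{-3})^{1/2},\qquad
H(x)=\rho(1-\lambda x)E_F(-x).$$
By $Q=\tau$ and \eqref{tau},
$$H(\lambda)H(y)\ge\rho^2(1-\lambda^2)(1-\lambda)\,\tau
\ge\frac{\lambda^3(1-\lambda)}{1-\lambda^4}=\frac1{k^2}.$$
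Fix $x\in\{\lambda,y\}$ with $H(x)\ge1/k$. Let
$$p=F(0),\qquad q=G(0),\qquad\xi=G(-\lambda x).$$
Lemma \ref{order} gives $\lambda r<G(-\lambda y)\le\xi<q<r$. Set
$$z=q/\xi\in(1,1/\lambda),\qquad X=\rho(z-1),\qquad m=1/E_F(q).$$

By Lemma \ref{bounds}, the function $W(\zeta)=|U(q/\zeta)|$ is positive,
increasing and concave for $\zeta\ge1$. It satisfies
$\zeta W'(\zeta)/W(\zeta)=\rho E_F(q/\zeta)$, and in particular
$W(1)/W'(1)=m/\rho$. By concavity, $W$ lies below its tangent at $1$, and
$(W/W')'\ge1$. These two facts give
\begin{equation}\label{W}
\frac{W(z)}{W(1)}\le1+\frac Xm,\qquad E_F(\xi)\le\frac z{m+X}.
\end{equation}

\medskip
\noindent\textit{Step 2). The first inequality.}
By \eqref{FG}, $E_F(-x)=E_F(\xi)\,E_G(-\lambda x)$. Also
$V(-\lambda x)/V(0)=z^{-\rho}\ge e^{-X}$. So \eqref{W} and \eqref{bG} yield
$$\frac1k\le H(x)\le\frac{z\,(1-e^{-X})}{m+X},$$
and, since $z<1/\lambda$,
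\begin{equation}\label{first}
m+X\le\frac k\lambda\,(1-e^{-X}).
\end{equation}

\medskip
\noindent\textit{Step 3). The second inequality.}
At $w=0$, the equations \eqref{FG} and their derivatives read
$$F(q)=\lambda p,\quad K(p)=\lambda q,\quad
F'(0)=F'(q)\,G'(0),\quad G'(0)=K'(p)\,F'(0).$$
Hence $F'(q)K'(p)=1$, and
\begin{equation}\label{mult}
E_F(q)\,E_K(p)=\lambda^{-2}.
\end{equation}
By Lemma \ref{order}, $p=-sy$ with $\lambda<s<1$. So \eqref{mult} and
\eqref{bK} give
$$m=\lambda^2E_K(p)\ge\frac{\lambda^3}{(1+\lambda)\,\rho(1-s)}.$$
Since $|F(-x)|\ge y$ and $F(\xi)=\lambda F(-x)$,
$$\rho(1-s)\le\rho\log\frac y{|p|}\le\rho\log\frac{F(\xi)}{F(q)}
=\log\frac{W(z)}{W(1)}.$$
Together with \eqref{W}, this shows that
\begin{equation}\label{second}
m\log\left(1+\frac Xm\right)\ge\frac{\lambda^3}{1+\lambda}.
\end{equation}

\medskip
\noindent\textit{Step 4). Conclusion.}
Suppose that $\lambda\ge0.98$. Then $k/\lambda<2.08$ and
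$\lambda^3/(1+\lambda)>0.475$, since both quantities are monotone in $\lambda$.
The concave function $1-e^{-X}$ lies below its tangent at $X=1$, so
\eqref{first} gives
$$m+X\le2.08\left(1-\frac2e+\frac Xe\right)\le0.55+0.766X,$$
that is, $m+0.234X\le0.55$. The function $\log(1+w)$ lies below its tangent at
$w=4$, so $\log(1+w)\le0.81+0.2w$. Therefore
$$m\log\left(1+\frac Xm\right)\le0.81m+0.2X\le0.86\,(m+0.234X)\le0.473,$$
which contradicts \eqref{second}.
\end{proof}

\begin{remark}\label{gap}
We indicate a gap in \cite{GW}; nothing above depends on this remark. The
invariant set of \cite[Proposition~6.1]{GW} involves functions
$h\in\cH((-A,B))$ with $h(0)=0$, where $A,B>0$ depend only on $r$ and $\rho$.
The nonlinearity $N=(h^{1/\rho})''/(h^{1/\rho})'$ is required to be less than
$-(2-\delta)/B$ on $(0,B)$. Invariance is argued for sufficiently small
$\delta>0$, and the set is not shown to be nonempty. For $0<x<B$, the
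inequality $D(x)\le D(0)$ from the proof of Lemma \ref{koebe} reads
$h''/h'\ge2h'/h-2/x$. With Lemma \ref{koebe} b) it gives
$$N(x)\ge\frac{h'(x)}{h(x)}-\frac2x\ge-\frac1x\left(2-\frac A{A+x}\right).$$
Letting $x\to B$, we see that the set is empty whenever $\delta<A/(A+B)$.
\end{remark}

\end{document}
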